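\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\HH}{\tilde H}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\bd}{\partial}
\newcommand{\wbd}{\hat\partial}
\newcommand{\wcbd}{\hat\partial^*}
\newcommand{\sm}{\setminus}
\newcommand{\Ldu}{\hat L^{\rm du}}

\begin{document}
\title[A weighted tree formula for flag-shifted complexes]{A weighted tree formula for flag-shifted complexes, with extensions to matroid subdivisions and cubical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C05, 05B35, 05C50, 05E45}
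\keywords{matrix-tree theorem, Laplacian, flag matroid, shifted complex, matroid subdivision}

\begin{abstract}
We extend the weighted tree formula of Aalipour, Duval, Kook, Lee and Martin from complete colorful complexes to all pullbacks of shifted complexes along flag matroids. This class contains every matroid complex and every shifted complex, and we determine all of its weighted Laplacian eigenvalues. This answers a question of Duval and Reiner on Laplacian integrality, and the same argument proves a conjecture of Duval on strong maps. We also factor the tree counts of matroid complexes whose facet weights come from matroid subdivisions, and we extend the weighted formula for hypercubes to a large family of cubical complexes.
\end{abstract}
\maketitle

\section{Introduction}

Kirchhoff's matrix-tree theorem reduces counting the spanning trees of a graph to finding its Laplacian eigenvalues. Since the work of Bolker~\cite{Bolker} and Kalai~\cite{Kalai}, the same reduction has been available in higher dimension. If the cells of a complex $\Delta$ carry weights $X_\sigma$, its \emph{weighted tree count} is
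\[
\hat\tau_k(\Delta)=\sum_{\Upsilon}\abs{\HH_{k-1}(\Upsilon;\Zz)}^2\prod_{\sigma\in\Upsilon_k}X_\sigma ,
\]
where $\Upsilon$ runs over the $k$-dimensional spanning trees. Let $\wbd_k$ be obtained from the boundary matrix $\bd_k$ by multiplying its $(\rho,\sigma)$ entry by $(X_\sigma/X_\rho)^{1/2}$. Write $\hat\pi_k$ for the product of the nonzero eigenvalues of $\Ldu_k=\wcbd_k\wbd_k$, and $X_{(k)}$ for the product of the weights of all $k$-cells. When $\HH_i(\Delta;\Zz)=0$ for all $i<\dim\Delta$, the matrix-tree theorem of Aalipour, Duval, Kook, Lee and Martin \cite[Theorem~1.1]{ADKLM} (in this case, see also~\cite{MMRW}) states that
\begin{equation}\label{CMTT}
\hat\tau_k\,\hat\tau_{k-1}=\hat\pi_k\,X_{(k-1)}\qquad(0\le k\le\dim\Delta),
\end{equation}
with $\hat\tau_{-1}=X_{(-1)}=1$. They used it to factor $\hat\tau_k$ for complete colorful complexes and for hypercubes \cite[Theorems~1.2 and~1.3]{ADKLM}.

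For a simplicial complex on $V=[n]$ we use the degree weighting $X_\sigma=\prod_{v\in\sigma}X_v$ unless we say otherwise, and we put $S_A=\sum_{v\in A}X_v$. Three large families are known for which $\hat\tau_k$ is a product of such linear forms. They are the \emph{shifted complexes}, by Duval, Klivans and Martin~\cite{DKM1}; the \emph{matroid complexes}, by Kook and Lee~\cite{KL}; and, in top dimension, the \emph{color-shifted complexes}, by Duval, Kook, Lee and Martin~\cite{DKLM}. The last two families contain the complete colorful complexes. The first two have integer Laplacian spectra, by quite different arguments of Duval and Reiner~\cite{DR} and of Kook, Reiner and Stanton~\cite{KRS}. Duval and Reiner asked for a class that contains both and explains this integrality; see \cite{Duval1} and \cite[Question~1.1]{Samper}. The first goal of this article is to give such a class and to enumerate its trees.

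Let $M_0,\dots,M_n$ be a \emph{full flag matroid} on $V$. This means that $M_j$ is a matroid of rank $j$ and that $M_{j-1}$ is a quotient of $M_j$. Write $r_j$ and $\cl_j$ for rank and closure in $M_j$. The \emph{pivot set} of $\sigma\subseteq V$ is
\[
\phi(\sigma)=\{j\in[n]: r_j(\sigma)>r_{j-1}(\sigma)\}.
\]
A simplicial complex $K$ on $[n]$ is \emph{shifted} if replacing a vertex of a face by a smaller vertex outside that face always gives a face. For such $K$, we call
\[
\Delta=\phi^{-1}(K)=\{\sigma\subseteq V:\phi(\sigma)\in K\}
\]
a \emph{flag-shifted complex}. If $r_j(\sigma)=\abs{\sigma\cap[j]}$, then $\Delta=K$. If $K$ is the simplex on $[j]$, then $\Delta$ is the independence complex of $M_j$, which can be any matroid.

The eigenvalues are produced by a greedy rule. Given $\sigma$ and $j$, build a set $F=F_j(\sigma)$ by examining $v=1,\dots,n$ in turn and declaring that
\begin{equation}\label{sweep}
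v\in F\iff v\in\cl_j\big(\{u\in F:u<v\}\cup\{u\in\sigma:u>v\}\big).
\end{equation}
Let $A_j(\sigma)=V\sm F_j(\sigma)$. For nonempty $A\subseteq V$, define
\[
m_k(A)=\sum_{\sigma\in\Delta_k}\Big(\abs{\{j\in\phi(\sigma):A_j(\sigma)=A\}}-\abs{\{j\in\phi(\sigma):A_{j-1}(\sigma)=A\}}\Big).
\]
Finally, let $E_{k,v}=\sum_{i=0}^{k-1}(-1)^{k-1-i}\abs{\{\sigma\in\Delta_i:v\in\sigma\}}$.

\begin{theorem}\label{main}
Let $\Delta=\phi^{-1}(K)$ be a flag-shifted complex.
\begin{enumerate}
\item[(a)] The nonzero eigenvalues of $\Ldu_k(\Delta)$ are the forms $S_A$, with multiplicities $m_k(A)$.
\item[(b)] If $K$ is pure of dimension $d$, then for all $0\le k\le d$,
\[
\hat\tau_k(\Delta)=\prod_{v\in V}X_v^{E_{k,v}}\prod_{\emptyset\ne A\subseteq V}S_A^{\ \sum_{i=0}^k(-1)^{k-i}m_i(A)}.
\]
\end{enumerate}
\end{theorem}

Purity costs nothing in (b), because pure skeleta of flag-shifted complexes are flag-shifted. We prove the theorem in Section~\ref{sec:proof}. The main step is to show that the weighted chain complex of $\phi^{-1}(K)$ is an orthogonal direct sum of weighted chain complexes of minors of $K$. Section~\ref{sec:colorful} recovers the formula for complete colorful complexes and the factorization for color-shifted complexes.

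Section~\ref{sec:recursion} treats relative complexes $\Phi=\Delta\sm\Delta'$. Duval~\cite{Duval1,Duval2} studied the generating function $\Sp_\Phi=\sum_k t^{k+1}\sum_\lambda q^\lambda$, where $\lambda$ runs over the eigenvalues of the unweighted total Laplacian in dimension $k$. His \emph{spectral recursion} is the identity
\begin{equation}\label{recursion}
\Sp_\Phi=q\Sp_{\Phi-e}+qt\Sp_{\Phi/e}+(1-q)\Sp_{\Phi\|e},
\end{equation}
where $\Phi\|e$ is obtained by removing all pairs $\{\sigma,\sigma\cup e\}\subseteq\Phi$ with $e\notin\sigma$. He proved it for matroid complexes and for pairs of shifted complexes. In~\cite{Duval2} he conjectured it for all pairs of matroids related by a strong map, and proved the case in which the ranks differ by one.

\begin{theorem}\label{thm:recursion}
Let $K'\subseteq K$ be shifted complexes on $[n]$, where $K'$ may be void. Then $\Phi=\phi^{-1}(K\sm K')$ has integer Laplacian spectra and satisfies \eqref{recursion} for every $e\in V$. In particular, Duval's conjecture holds.
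\end{theorem}

Section~\ref{sec:subdivisions} enlarges the class of weights. Let $N$ be a loopless matroid of rank $k+1$ on $V$, identified with its independence complex. Kook and Lee~\cite{KL} proved that
\begin{equation}\label{KL}
\hat\tau_k(N)=\prod_{v\in V}X_v^{E_{k,v}}\prod_{F}S_{V\sm F}^{\ \alpha(F)\beta(N/F)}.
\end{equation}
Here $F$ runs over the proper flats, $\alpha(F)$ is the top reduced Betti number of $N|F$, and $\beta$ is Crapo's invariant. For truncated partition matroids, this is \cite[Theorem~1.2]{ADKLM}.

Now let $\mathcal S$ be a subdivision of the base polytope of $N$ into matroid polytopes. Let $w$ be a positive function on the bases such that $\log w$ is affine on the vertices of each cell. Write $\hat\tau_k(N;w)$ for the tree count with facet weights $w(\sigma)X_\sigma$. For each proper flat $F$, fix a basis $B_F$ of $F$. The bases of $N$ containing $B_F$ span a face that is a copy of the polytope of $N/F$. Let $\mathcal S/F$ be the set of maximal cells of $\mathcal S$ in that face, viewed as matroids on $V\sm F$. On the bases of $M\in\mathcal S/F$ we can write $w(B_F\cup B)=c\prod_{v\in B}t_v$ with all $t_v>0$, and with $t_v=1$ for the least $v\notin F$. Put $\ell_M=\sum_{v\notin F}t_vX_v$. This form is unique whenever $\beta(M)\neq0$.

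\begin{theorem}\label{thm:subdivision}
Let $\Upsilon$ be the spanning tree of $N$ obtained by choosing facets greedily in lexicographic order. Then
\[
\hat\tau_k(N;w)=\prod_{\sigma\in\Upsilon_k}w(\sigma)\ \prod_{v\in V}X_v^{E_{k,v}}\ \prod_F\prod_{M\in\mathcal S/F}\ell_M^{\ \alpha(F)\beta(M)}.
\]
\end{theorem}

The theorem applies to $w=q^\nu$ for every valuated matroid $\nu$ and every $q>0$. The closest earlier results are the classification by Cherkashin and Prozorov~\cite{CP} of edge-weighted graphs whose degree enumerators factor linearly, and the finely weighted formula for shifted complexes in~\cite{DKM1}. (That finer weighting is not part of Theorem~\ref{main}.)

Section~\ref{sec:cubical} concerns subcomplexes of the hypercube $[0,1]^n$. As in~\cite{ADKLM}, the weight of a cell $(\sigma_1,\dots,\sigma_n)$ has a factor $q_i$, $y_i$ or $z_i$ according as $\sigma_i$ is $[0,1]$, $0$ or $1$. The \emph{mirror} $Q(\Delta)$ consists of the cells for which $\{i:\sigma_i=[0,1]\}\in\Delta$. Mirrors of shifted complexes are the shifted cubical complexes of~\cite{DKM2}, which were proposed as a further application in~\cite{ADKLM}. Mirrors need not have spanning trees, so here $\hat\tau_k$ counts maximal forests, as defined in Section~\ref{sec:prelim}. Let $u_i=q_i(y_i^{-1}+z_i^{-1})$.

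\begin{theorem}\label{thm:cubical}
Let $\Delta$ be a simplicial complex on $[n]$ and let $k\ge1$. For $U\subseteq[n]$, let $\rho_U$ be the rank of $\bd_{k-1}(\Delta|_U)$. Then
\[
\hat\tau_k(Q(\Delta))=\prod_{U\subseteq[n]}\Bigg(\prod_{i\in U}\frac{y_iz_i}{y_i+z_i}\prod_{i\notin U}(y_i+z_i)\Bigg)^{\rho_U}\ \hat\tau_{k-1}(\Delta|_U)\Big|_{X_i=u_i}.
\]
If $\Delta$ is flag-shifted, this is a Laurent monomial times a product of integer powers of the sums $\sum_{i\in A}u_i$, with exponents determined by Theorem~\ref{main}.
\end{theorem}

When $\Delta$ is a simplex, the left side is the hypercube count of \cite[Theorem~1.3]{ADKLM}.

\section{Preliminaries}\label{sec:prelim}

A simplicial complex need not use every element of its ground set. An \emph{interval} is a difference $\Phi=\Delta\sm\Delta'$ of nested simplicial complexes, where $\Delta'$ may be void. We write $\Phi_k$ for the set of its members of size $k+1$. Its deletion and contraction are
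\[
\Phi-e=\{\sigma\in\Phi:e\notin\sigma\},\qquad \Phi/e=\{\sigma\sm e:e\in\sigma\in\Phi\}.
\]

Let $C$ be the exterior algebra of $\Rr^V$, with orthonormal basis $\{[\sigma]:\sigma\subseteq V\}$, and let $\varepsilon_v$ be left multiplication by $[v]$. For positive reals $x_v$ and $X_v=x_v^2$, the weighted boundary of the full simplex is $\wbd=\sum_vx_v\varepsilon_v^*$. It satisfies
\begin{equation}\label{simplex}
\wbd^2=0,\qquad \wbd\varepsilon_v+\varepsilon_v\wbd=x_v,\qquad \wbd\wcbd+\wcbd\wbd=S_V .
\end{equation}
The weighted boundary of an interval $\Phi$ is the compression of $\wbd$ to the span $\Rr^\Phi$ of its members. The nonzero eigenvalues of its total Laplacian $\wbd\wcbd+\wcbd\wbd$ in dimension $k$ are those of $\Ldu_k$ together with those of $\Ldu_{k+1}$.

We call the weights \emph{generic} if the $x_v$ are algebraically independent. A polynomial identity with integer coefficients that holds for generic weights holds identically.

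For any finite cell complex $\Delta$, a \emph{maximal $k$-forest} $\Upsilon$ consists of the $(k-1)$-skeleton and a set of $k$-cells indexing a column basis of $\bd_k$. Let $\mathbf t(\Upsilon)$ be the order of the torsion subgroup of $\HH_{k-1}(\Upsilon;\Zz)$. This is also the order of the torsion subgroup of the cokernel of $\bd_k(\Upsilon)$, so
\begin{equation}\label{index}
\mathbf t(\Upsilon)=\mathbf t(\Delta)\,\big[\bd C_k(\Delta;\Zz):\bd C_k(\Upsilon;\Zz)\big].
\end{equation}
We set $\hat\tau_k(\Delta)=\sum_\Upsilon\mathbf t(\Upsilon)^2\prod_{\sigma\in\Upsilon_k}X_\sigma$, summed over maximal $k$-forests. This agrees with the earlier definition when spanning trees exist, and it depends only on the subcomplex generated by the $k$-cells.

The next lemma is a weighted form of a known fact about flow lattices~\cite{DKM3}.

\begin{lemma}\label{gram}
For arbitrary cell weights $X_\sigma$, let $G$ be the Gram matrix of an integral basis of $\ker\bd_k$ under the form $\sum_\sigma g_\sigma g'_\sigma/X_\sigma$. Then $\hat\tau_k(\Delta)=\mathbf t(\Delta)^2X_{(k)}\det G$.
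\end{lemma}

\begin{proof}
Expand $\det G$ by the Binet--Cauchy formula. A maximal minor of the basis matrix is nonzero exactly when its rows are the $k$-cells outside a maximal forest $\Upsilon$. Its absolute value is then the index of $\ker\bd_k+C_k(\Upsilon;\Zz)$ in $C_k(\Delta;\Zz)$, which equals the index in~\eqref{index}.
\end{proof}

For matroid terminology, see~\cite{Oxley}. A matroid $M'$ is a \emph{quotient} of $M$ if
\[
r_{M'}(\sigma\cup v)-r_{M'}(\sigma)\le r_M(\sigma\cup v)-r_M(\sigma)\qquad\text{for all }\sigma\text{ and }v.
\]
Equivalently, the identity is a strong map from $M$ to $M'$. A \emph{flag} is a sequence $M_0,\dots,M_m$ of matroids on $V$, each a quotient of the next, in which $M_0$ has rank zero and $M_m$ is free. Repetitions are allowed. Deleting an element from every term, or contracting it in every term, gives another flag. After repetitions are removed, every flag extends to a full flag by Higgs factorization \cite[\S7.3]{Oxley}.

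A \emph{cyclic flat} is a flat $F$ such that $M|F$ has no coloops. Thus
\begin{equation}\label{cyclic}
v\in F\iff v\in\cl(F\sm v)\qquad\text{for all }v\in V.
\end{equation}
Crapo's invariant is $\beta(M)=\big\lvert\sum_\sigma(-1)^{\abs\sigma}r_M(\sigma)\big\rvert$. It vanishes when $M$ is disconnected.

\section{Proof of the main formula}\label{sec:proof}

\subsection{Splitting the boundary map}

Fix a flag $M_0,\dots,M_m$, and grade $C$ by $\Zz^m$, setting
\[
\deg\sigma=\big(r_j(\sigma)-r_{j-1}(\sigma)\big)_{j=1}^m.
\]
When a new element is added to $\sigma$, the increments of $r_0,\dots,r_m$ form a sequence $0,\dots,0,1,\dots,1$. Hence $\deg\sigma$ increases by a unit vector $\mathbf e_j$. It follows that $\wbd=d_1+\dots+d_m$, where $d_j$ is homogeneous of degree $-\mathbf e_j$. Comparing homogeneous components in~\eqref{simplex} gives
\begin{equation}\label{anti}
d_id_j+d_jd_i=0\ \text{ for all }i,j,\qquad d_id_j^*+d_j^*d_i=0\ \text{ for }i\ne j.
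\end{equation}

The operators $h_j=d_jd_j^*+d_j^*d_j$ are positive semidefinite, preserve degrees, and sum to $S_V$. By~\eqref{anti}, each of them commutes with every $d_i$ and $d_i^*$, and hence with every $h_i$.

For a single matroid $M$, write $\wbd=b+c$, where $b$ lowers rank and $c$ preserves it. Put
\[
H(M)=bb^*+b^*b,\qquad H'(M)=cc^*+c^*c=S_V-H(M).
\]
These are $h_1$ and $h_2$ for the three-term flag through $M$. In any flag, the part of $\wbd$ that lowers $r_j$ is $d_1+\dots+d_j$. Therefore
\begin{equation}\label{partial}
H(M_j)=h_1+\dots+h_j ,
\end{equation}
and the operators $H(M_j)$ commute.

The splitting for a single matroid is Denham's Tutte complex, whose spectrum he determined~\cite{Denham}. We include a short proof of what we need.

\begin{lemma}\label{one}
Let $M$ be a matroid on $V$.
\begin{enumerate}
\item[(a)] Every eigenvalue of $H(M)$ equals $S_{V\sm F}$ for some cyclic flat $F$.
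\item[(b)] The kernel of $H(M)$ is supported on spanning sets, and the kernel of $H'(M)$ is supported on independent sets.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $c$ preserves closures. So $H'(M)$ has one diagonal block for each flat $G$, indexed by the sets with closure $G$. This block is also a block of $H'(M|G)$.

For (a), we show by induction on $\abs V$ that each eigenvalue $\lambda$ of $H'(M)$ equals $S_F$ for a cyclic flat $F$. The eigenspace $E$ of $\lambda$ is invariant under $b$ and $b^*$.

Suppose that $\lambda\ne S_V$. Then $bb^*+b^*b$ is nonzero on $E$, so $bE\ne0$. The image of $b$ is supported on nonspanning sets. Hence $\lambda$ occurs in the block of a proper flat $G$, and the inductive hypothesis applies to $M|G$.

Suppose that $\lambda=S_V$, and take a nonzero $z\in E$. Then $bz=b^*z=0$. If $v$ were a coloop, $\varepsilon_v$ would raise rank by one, and \eqref{simplex} would give $b\varepsilon_v+\varepsilon_vb=x_v$. This would force $x_v\langle z,z\rangle=0$. So $V$ itself is a cyclic flat.

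For (b), the eigenvalues in the block of a proper flat $G$ are at most $S_G<S_V$. This proves the first claim. With suitable signs, the map $[\sigma]\mapsto\pm[V\sm\sigma]$ exchanges $\wbd$ and $\wcbd$. Removing $v$ from $\sigma$ preserves rank in $M$ exactly when adding $v$ to $V\sm\sigma$ raises rank in $M^*$. The map therefore carries $H'(M)$ to $H(M^*)$, and the second claim follows from the first.
\end{proof}

We next find the joint spectrum. Rule~\eqref{sweep} makes sense for any flag. It is closely related to the decomposition of Etienne and Las Vergnas~\cite{EL}, which indexes the eigenvalues in~\cite{KRS}.

\begin{proposition}\label{joint}
On the degree $\delta$ part $C_\delta$ of $C$, the multiset of joint eigenvalues of $H(M_1),\dots,H(M_m)$ consists of the tuples $(S_{A_1(\sigma)},\dots,S_{A_m(\sigma)})$, one for each $\sigma$ with $\deg\sigma=\delta$.
\end{proposition}

\begin{proof}
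We induct on $n$, the case $n=0$ being trivial. Commutativity and Lemma~\ref{one}(a), applied with generic weights, give a polynomial identity
\[
\det\Big(t-\sum_jt_jH(M_j)\ \Big|\ C_\delta\Big)=\prod_{(F_1,\dots,F_m)}\Big(t-\sum_jt_jS_{V\sm F_j}\Big).
\]
The product is over some multiset of tuples in which $F_j$ is a cyclic flat of $M_j$.

Set $x_n=0$. Each $H(M_j)$ becomes the direct sum of $H(M_j\sm n)$, acting on the sets that avoid $n$, and $H(M_j/n)$, acting on the sets that contain $n$. The space $C_\delta$ is the sum of one homogeneous piece for each of these two flags. Moreover, the first $n-1$ steps of~\eqref{sweep} are the same rule applied to $\sigma\sm n$, in $M_j\sm n$ if $n\notin\sigma$ and in $M_j/n$ if $n\in\sigma$.

By induction and unique factorization, the tuples can therefore be matched with the sets $\sigma$ of degree $\delta$ so that $F_j\sm n=F_j(\sigma)\sm n$ for all $j$. By~\eqref{cyclic}, $n\in F_j$ exactly when $n\in\cl_j(F_j\sm n)$. This is the last step of~\eqref{sweep}, so $F_j=F_j(\sigma)$.
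\end{proof}

\subsection{Decomposing a pullback}

For the rest of this section the flag is full. The function $r_j-r_{j-1}$ increases weakly from $0$ at $\emptyset$ to $1$ at $V$. So $\deg\sigma$ is the indicator vector of $\phi(\sigma)$, and $\phi$ preserves inclusions and cardinalities. We identify degrees with subsets of $[n]$.

\begin{proposition}\label{decomposition}
The space $C$ is an orthogonal direct sum of subspaces of the following kind. Each has a pair of disjoint sets $R,J\subseteq[n]$, scalars $Y_1,\dots,Y_n$ that are positive on $J$ and zero elsewhere, and an orthonormal basis $\{z_I:I\subseteq J\}$, such that:
\begin{enumerate}
\item[(i)] $z_I$ has degree $R\cup I$, and $h_jz_I=Y_jz_I$ for all $j$;
\item[(ii)] $\wbd$ acts on the $z_I$ as the weighted boundary of the simplex on $J$ with vertex weights $Y_j$.
\end{enumerate}
Consequently, for any interval $\Psi$ on $[n]$, the weighted chain complex of $\phi^{-1}(\Psi)$ is the orthogonal direct sum of those of the intervals $\{I\subseteq J:R\cup I\in\Psi\}$, with dimensions raised by $\abs R$.
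\end{proposition}

\begin{proof}
Let $E$ be a joint eigenspace of the $h_j$, with eigenvalues $Y_j\ge0$, and let $J=\{j:Y_j>0\}$. The space $E$ is graded and invariant under all $d_j$ and $d_j^*$. For $j\notin J$, the map $d_j$ vanishes on $E$. For $j\in J$, put $a_j=Y_j^{-1/2}d_j$. These operators satisfy~\eqref{anti} and $a_ja_j^*+a_j^*a_j=1$ on $E$.

It follows that the $a_j^*a_j$ are commuting orthogonal projections. Let $E_0$ be their common kernel. For $I=\{i_1<\dots<i_p\}\subseteq J$, the operator $a_I^*=a_{i_1}^*\cdots a_{i_p}^*$ maps $E_0$ isometrically onto the subspace on which $a_j^*a_j$ is $1$ for $j\in I$ and $0$ for $j\in J\sm I$.

Choose a homogeneous orthonormal basis of $E_0$. For each member $z$, of degree $R$ say, put $z_I=a_I^*z$. All degrees are $0/1$ vectors and $z_J\ne0$, so $R\cap J=\emptyset$. This gives (i). The equation $\wbd=\sum_{j\in J}Y_j^{1/2}a_j$ on $E$ gives (ii).

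Finally, $\Rr^{\phi^{-1}(\Psi)}$ is the sum of the homogeneous pieces whose degrees lie in $\Psi$. So it is spanned by the $z_I$ with $R\cup I\in\Psi$.
\end{proof}

Call an interval \emph{shifted} if it is a difference of shifted complexes. If $\Psi$ is shifted, then so are all the summands in Proposition~\ref{decomposition}. Their spectra are given by a weighted form of the degree sequence formulas in \cite{DR,Duval1}. The proof follows the near-cone recursion of~\cite{DR}; see also~\cite{DKM1}. For a symmetric operator $L$, put $\Sigma(L)=\sum_\lambda(q^\lambda-1)$, summed over its eigenvalues.

\begin{lemma}\label{shifted}
Let $\Psi=K\sm K'$ be a shifted interval on $[p]$ with positive vertex weights $Y_j$, and let $T_j=Y_1+\dots+Y_j$. Then
\[
\Sigma(\Ldu_k(\Psi))=\sum_{I\in\Psi_k}\ \sum_{j\in I:\ I\sm j\in\Psi}\big(q^{T_j}-q^{T_{j-1}}\big).
\]
\end{lemma}

\begin{proof}
We induct on $p$; both sides vanish for $p=0$. The intervals $\Psi-1$ and $\Psi/1$ are shifted. Put
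\[
B=\wbd_k(\Psi-1),\qquad D=\wbd_{k-1}(\Psi/1),\qquad \Theta=(\Psi-1)_{k-1}\cap(\Psi/1)_{k-1}.
\]
The nonzero rows of $B$ lie in $\Theta$, because $K$ is shifted. The nonzero columns of $D$ lie in $\Theta$, because $K'$ is shifted. Restrict these rows and columns to $\Theta$. If $I\in(\Psi-1)_k$ and $I\sm\{i,j\}\in(\Psi/1)_{k-2}$, then shiftedness puts both $I\sm i$ and $I\sm j$ in $\Theta$. Hence $DB=0$.

Apart from zero rows and columns,
\[
\wbd_k(\Psi)=\begin{pmatrix}B&Y_1^{1/2}\\0&-D\end{pmatrix}.
\]
Let $G$ be the top block row, which maps onto $\Rr^\Theta$, and let $L=\wcbd_k\wbd_k$. Since $DG=(0\ \ Y_1^{1/2}D)$, we have $\ker G\subseteq\ker L$ and
\[
GL=(Y_1+BB^*+D^*D)\,G.
\]
So the nonzero eigenvalues of $L$ are the eigenvalues of $Y_1+BB^*+D^*D$ on $\Rr^\Theta$. As $BB^*$ and $D^*D$ annihilate each other,
\[
\Sigma(L)=q^{Y_1}\big(\Sigma(B^*B)+\Sigma(D^*D)\big)+\abs\Theta\,(q^{Y_1}-1).
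\]
By induction, the first term is the contribution of the pairs $(I,j)$ with $j>1$. The second is the contribution of those with $j=1$.
\end{proof}

\subsection{From eigenvalues to trees}

To use~\eqref{CMTT}, we need to control integral homology.

\begin{proposition}\label{topology}
Induced subcomplexes, links, skeleta and pure skeleta of flag-shifted complexes are flag-shifted. If $K$ is shifted and pure of dimension $d$, then $\Delta=\phi^{-1}(K)$ is pure of dimension $d$, and $\HH_i(\Delta;\Zz)=0$ for all $i<d$.
\end{proposition}

\begin{proof}
Restrict the flag to $U$ and remove repetitions. This exhibits $\Delta|_U$ as a pullback of $K|_{\phi(U)}$. Contracting a face $\rho$ gives the pivot map $\sigma\mapsto\phi(\rho\cup\sigma)\sm\phi(\rho)$, so the link of $\rho$ is a pullback of the link of $\phi(\rho)$. Skeleta pull back to skeleta.

Suppose that $\phi(\sigma)$ is a nonmaximal face of $K$, and let $j$ be the least index outside it. Then $\phi(\sigma)\cup j\in K$. Since $r_j(\sigma)=j-1$, some element $v$ raises $r_j$, and then $\phi(\sigma\cup v)=\phi(\sigma)\cup j$. So $\sigma$ is not maximal in $\Delta$, and pure shifted complexes have pure pullbacks of the same dimension. The pure $k$-skeleton of $K$ is shifted, so its pullback is the pure $k$-skeleton of $\Delta$.

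Now let $K$ be pure of dimension $d$. The smallest shifted complex containing a $(d+1)$-set $T$ is pure, and its pullback is
\[
N_T=\{\sigma:\ \abs\sigma-r_j(\sigma)\le\abs{T\sm[j]}\ \text{ for }0\le j\le n\}.
\]
We claim that $N_T$ is a matroid complex. Let $\sigma,\sigma'\in N_T$ with $\abs\sigma<\abs{\sigma'}$. Let $j$ be the least index whose inequality is tight for $\sigma$; the index $n$ always is. Then $r_j(\sigma')>r_j(\sigma)$, so there is $v\in\sigma'\sm\cl_j(\sigma)$. Adding $v$ to $\sigma$ leaves $\abs\sigma-r_i(\sigma)$ unchanged for $i\ge j$, and raises it by at most one for $i<j$. Thus $\sigma\cup v\in N_T$, proving the claim.

Matroid complexes are shellable~\cite{Bjorner}, so $\HH_i(N_T;\Zz)=0$ for $i<d$. Also $N_T\cap N_{T'}=N_{T''}$, where $T''$ is the componentwise minimum of $T$ and $T'$. By the Mayer--Vietoris sequence and induction on the number of terms, any union of complexes $N_T$ has no reduced homology below dimension $d$. Finally, $\Delta$ is the union of the $N_T$ over the facets $T$ of $K$.
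\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take generic weights, and apply Lemma~\ref{shifted} to each summand of Proposition~\ref{decomposition} with $\Psi=K$. By~\eqref{partial}, $H(M_j)$ acts on a given summand as the scalar $T_j=Y_1+\dots+Y_j$. A basis vector $z_I$ of degree $R\cup I\in K_k$ contributes
\[
\sum_{j\in I}\big(q^{T_j}-q^{T_{j-1}}\big)=\sum_{j\in R\cup I}\big(q^{T_j}-q^{T_{j-1}}\big),
\]
because $Y_j=0$ outside $J$. This quantity depends only on the degree and the joint eigenvalue of $z_I$. Proposition~\ref{joint} therefore gives
\[
\Sigma(\Ldu_k(\Delta))=\sum_{\sigma\in\Delta_k}\ \sum_{j\in\phi(\sigma)}\Big(q^{S_{A_j(\sigma)}}-q^{S_{A_{j-1}(\sigma)}}\Big),
\]
which is (a).

In the situation of (b), Proposition~\ref{topology} allows us to iterate~\eqref{CMTT}. We obtain
\[
\hat\tau_k=\prod_{i=0}^k\big(\hat\pi_iX_{(i-1)}\big)^{(-1)^{k-i}}.
\]
The factors $X_{(i-1)}$ contribute $\prod_vX_v^{E_{k,v}}$, and $\hat\pi_i=\prod_AS_A^{m_i(A)}$ by (a).
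\end{proof}

\begin{example}
Let $V$ be the set of $31$ nonzero vectors in $\mathbb F_2^5$. For $j\le5$, let $M_j$ be represented by the first $j$ coordinates, and extend this sequence to a full flag. Let $K$ be the smallest shifted complex containing $145$ and $234$. Then $\Delta=\phi^{-1}(K)$ is pure of dimension~$2$. It is not a matroid complex, since the face $\{\mathbf e_2,\mathbf e_5\}$ cannot be augmented from the face $\{\mathbf e_2,\mathbf e_3,\mathbf e_4\}$. It is not shifted in any vertex order, since the Fano matroid is an induced subcomplex.
\end{example}

\section{Colorful complexes}\label{sec:colorful}

Partition $V$ into color classes $V_1,\dots,V_r$ of sizes $n_1,\dots,n_r$. For $j\le r$, let $r_j(\sigma)$ be the number of classes among $V_1,\dots,V_j$ that meet $\sigma$, and extend this sequence to a full flag. If $K$ is a shifted complex on $[r]$, then $\Delta=\phi^{-1}(K)$ consists of the sets with no repeated color whose color set lies in $K$.

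Let $R(\sigma)$ be the set of colors $i$ such that $\sigma$ contains a vertex of $V_i$ other than the least one. For $j\le r$, rule~\eqref{sweep} gives
\[
A_j(\sigma)=\bigcup_{i\in[j]\sm R(\sigma)}V_i .
\]
For $j\in[r]\sm R$, let $g_k(R,j)$ be the number of $k$-faces of $K$ that contain $R\cup j$. Let $j^+$ be the next element of $[r]\sm R$, and set $g_k(R,j^+)=0$ if there is none. Then
\[
m_k\Big(\bigcup_{i\in[j]\sm R}V_i\Big)\quad\text{receives the contribution}\quad\big(g_k(R,j)-g_k(R,j^+)\big)\prod_{i\in R}(n_i-1)
\]
from each pair $(R,j)$, and there are no other contributions.

\begin{example}
Let $K$ be the simplex on $[r]$, so that $\Delta$ is complete colorful. Then $g_k(R,j)=\binom{r-1-\abs R}{k-\abs R}$, and only the last $j$ contributes. Taking the alternating sum over dimensions shows that $\sum_{i\notin R}S_{V_i}$ occurs in $\hat\tau_k$ with exponent $\binom{r-2-\abs R}{k-\abs R}\prod_{i\in R}(n_i-1)$ for $\abs R\le k$. This is \cite[Theorem~1.2]{ADKLM}.
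\end{example}

\begin{example}
Let the color classes be $\{1,2\},\{3\},\{4\},\{5\}$, and let $K$ have facets $12,13,14,23$. Then $\Delta$ is the graph $K_{2,3}$ with the edge $34$ added, which is neither shifted nor a matroid complex. Its nonzero eigenvalues are $S_{12}$, $S_{1234}$, $S_{12345}$ and $S_{345}$. Thus $\hat\tau_1=X_1\cdots X_5\,S_{12}\,S_{1234}\,S_{345}$, and the graph has $24$ spanning trees.
\end{example}

Factorization also passes to certain subcomplexes that need not be Laplacian integral.

\begin{corollary}\label{initial}
Let $\Delta$ be flag-shifted, let $a\in\Zz^V$, and let $\Gamma$ be generated by the $k$-faces of $\Delta$ that maximize $\sum_{v\in\sigma}a_v$. Then $\hat\tau_k(\Gamma)$ is a constant times a product of forms $S_A$.
\end{corollary}

\begin{proof}
Substitute $t^{a_v}X_v$ for $X_v$ in $\hat\tau_k(\Delta)$. By Theorem~\ref{main}, applied to the pure $k$-skeleton, the leading coefficient in $t$ is a product of forms $S_A$. This coefficient enumerates the forests of maximum $a$-weight. By the greedy algorithm, each such forest meets $\Gamma_k$ in a maximal forest of $\Gamma$, and that part can be replaced by any other maximal forest of $\Gamma$. By~\eqref{index}, the replacement changes $\mathbf t$ of the whole forest and $\mathbf t$ of the part in the same ratio. So $\hat\tau_k(\Gamma)$ divides the leading coefficient.
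\end{proof}

The facets of a color-shifted complex $\Gamma$ form an order ideal in $V_1\times\dots\times V_r$. Order the vertices color by color, let $\Delta$ be the smallest shifted complex containing $\Gamma$, and let $a_v$ be the color of $v$. The maximizing facets of $\Delta$ are exactly those of $\Gamma$. Corollary~\ref{initial} thus accounts for the linear factorization found in~\cite{DKLM}.

\section{The spectral recursion}\label{sec:recursion}

The recursion follows from the shape of the weighted eigenvalues, by letting one weight tend to $0$ and to $\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
By Proposition~\ref{decomposition} and Lemma~\ref{shifted}, every nonzero weighted Laplacian eigenvalue of $\Phi$ is an eigenvalue of some $H(M_j)$. By Lemma~\ref{one}(a) with generic weights, the spectrum of the weighted total Laplacian in dimension $k$ is therefore $\{S_A:A\in\mathcal A_k\}$, for a multiset $\mathcal A_k$ of subsets of $V$ that does not depend on the weights. Setting all weights to $1$ proves integrality.

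Fix $e\in V$, and define
\[
P_1=\sum_k t^{k+1}\sum_{A\in\mathcal A_k:\ e\in A}q^{\abs A-1},\qquad
P_0=\sum_k t^{k+1}\sum_{A\in\mathcal A_k:\ e\notin A}q^{\abs A}.
\]
Set $x_e=s$ and $x_v=1$ for $v\ne e$. At $s=1$ we get $\Sp_\Phi=qP_1+P_0$. At $s=0$ the chain complex splits according to whether a face contains $e$, so
\[
P_1+P_0=\Sp_{\Phi-e}+t\Sp_{\Phi/e}.
\]
To prove~\eqref{recursion}, it remains to show that $P_0=\Sp_{\Phi\|e}$.

On $\Rr^\Phi$, write $\mathcal D=\wbd+\wcbd=\mathcal D'+s\mathcal D_e$. The operator $\mathcal D_e$ vanishes on the span of $\Phi\|e$ and is invertible on its orthogonal complement. The family $\Phi\|e$ is an interval~\cite[\S2]{Duval2}, and the compression $\mathcal D_0$ of $\mathcal D'$ to its span is $\bd+\bd^*$ for that interval. Block inversion gives
\[
(\mathcal D\pm\sqrt{-1})^{-1}\longrightarrow(\mathcal D_0\pm\sqrt{-1})^{-1}\oplus0\qquad\text{as }s\to\infty.
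\]
Hence $(1+\mathcal D^2)^{-1}\to(1+\mathcal D_0^2)^{-1}\oplus0$. Here $\mathcal D^2$ and $\mathcal D_0^2$ are the total Laplacians, so they preserve dimension. The eigenvalue $(1+S_A)^{-1}$ tends to $0$ if $e\in A$, and it equals $(1+\abs A)^{-1}$ otherwise. Thus $P_0=\Sp_{\Phi\|e}$.

Finally, let $M'$ be a quotient of $M$, with ranks $i\le j$. Choose a full flag with $M_i=M'$ and $M_j=M$, and let $K'$ and $K$ be the simplices on $[i]$ and $[j]$. Then $\Phi$ is the pair of independence complexes in Duval's conjecture.
\end{proof}

\section{Matroid subdivisions}\label{sec:subdivisions}

We prove Theorem~\ref{thm:subdivision} by identification of factors, a method applied to graphs by Martin and Reiner~\cite{MR}. The required null vectors come from the operators of Section~\ref{sec:proof}. For a single matroid, they are a form of the singular vectors of Schechtman and Varchenko~\cite{SV}. The point of the next lemma is that different cells contribute independently.

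\begin{lemma}\label{cells}
Let $\abs U\ge2$ and $e\in U$. Let $\mathcal M$ be a set of connected matroids of the same rank on $U$ whose polytopes have disjoint relative interiors. Choose $(Y_v)_{v\ne e}$ positive and outside a certain finite union of hyperplanes. Put $Y_e=-\sum_{v\ne e}Y_v$ and $\omega=\sum_{v\in U}Y_v[v]$. Then there is a linearly independent family of cycles of the form $\omega\wedge\eta$ that consists, for each $M\in\mathcal M$, of $\beta(M)$ cycles supported on the bases of $M$.
\end{lemma}

\begin{proof}
Work on $U\sm e$ with vertex weights $Y_v$. For $M\in\mathcal M$, take the four-term flag with $M_1=M/e$ and $M_2=M\sm e$. The middle coordinate of $\deg\sigma$ is $0$ if $e\notin\cl_M(\sigma)$, and $1$ otherwise. The sets for which it is $0$ span a chain complex with differential $d_1+d_3$ and Laplacian $h_1+h_3$. Let $W_M$ be the kernel of this Laplacian.

By Lemma~\ref{one}(b), $W_M$ is supported on sets that span $M/e$ and are independent in $M\sm e$. Such a set has equal ranks in these two matroids, so it is a basis of $M/e$. The homology of the complex is therefore concentrated in one dimension. Its Euler characteristic gives
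\[
\dim W_M=\Big\lvert\sum_{\sigma\subseteq U\sm e}(-1)^{\abs\sigma}\big(r_M(\sigma\cup e)-r_M(\sigma)\big)\Big\rvert=\beta(M).
\]
For $\xi\in W_M$ we have $\wbd\xi=0$, since $d_2\xi=0$ for degree reasons. Also $\wcbd\xi=d_2^*\xi$ lies in $\ker h_3$, so it is supported on bases of $M\sm e$.

Next we show that $W_M\perp W_{M'}$ for $M\neq M'$. The two polytopes are full-dimensional in the same hyperplane. So they are weakly separated by an affine function $f(\sigma)=c+\sum_{v\in\sigma}a_v$, which we may choose with $a_e=0$ and $a\ne0$. It vanishes on the common bases. Regard $f$ as a diagonal operator. For $\xi\in W_M$ and $\xi'\in W_{M'}$, the descriptions of the supports give
\[
\langle f\xi,\xi'\rangle=0\qquad\text{and}\qquad\langle f\wcbd\xi,\wcbd\xi'\rangle=0.
\]
Now $f\wcbd=\wcbd f+\theta$, where $\theta=\sum_{v\ne e}a_vY_v^{1/2}\varepsilon_v$. Using \eqref{simplex} and $\wbd\xi=\wbd\xi'=0$, we find
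\[
0=\langle f\xi,\wbd\wcbd\xi'\rangle+\langle\wbd\theta\xi,\xi'\rangle=\Big(\sum_{v\ne e}a_vY_v\Big)\langle\xi,\xi'\rangle.
\]
Orthogonality follows once $Y$ avoids the hyperplane $\sum a_vY_v=0$.

Finally, obtain $\eta$ from $\xi\in W_M$ by multiplying the coefficient of each $\sigma$ by $\prod_{v\in\sigma}Y_v^{1/2}$. Then $\bd\eta=0$, and so $\bd(\omega\wedge\eta)=(\sum_{v\in U}Y_v)\eta=0$. The part of $\omega\wedge\eta$ that contains $e$ is $Y_e[e]\wedge\eta$. The remaining part is the corresponding rescaling of $\wcbd\xi$. Both are supported on bases of $M$. The map $\xi\mapsto\omega\wedge\eta$ is injective and does not depend on $M$, so bases of the spaces $W_M$ give the required family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdivision}]
Let $F$ be a flat such that $U=V\sm F$ has at least two elements. The bases $B'\cup B$, with $B'$ a basis of $N|F$ and $B$ a basis of $N/F$, span a face of the polytope of $N$. This face is the product of the polytopes of $N|F$ and $N/F$. The product of an edge from each is a square face. Its diagonals are not edge directions of any matroid polytope, so the square is a cell of $\mathcal S$, and $\log w$ is affine on it. Since graphs of polytopes are connected, there is a positive function $w_F$ such that
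\begin{equation}\label{product}
w(B'\cup B)=w_F(B')\,w(B_F\cup B).
\end{equation}

Fix a form $\ell=\sum_{v\in U}t_vX_v$ that equals $\ell_M$ for some connected $M\in\mathcal S/F$. Let $\mathcal M$ be the set of all such $M$. Choose $e\in U$, and evaluate at a point of the hyperplane $\ell=0$ where all $X_v\neq0$ and the numbers $Y_v=t_vX_v$ satisfy Lemma~\ref{cells}. Such points are Zariski dense in the hyperplane.

Let $\zeta$ run through a basis of the top cycle space of $N|F$, and let $\omega\wedge\eta$ run through the family given by the lemma. The products $\zeta\wedge\omega\wedge\eta$ are linearly independent $k$-cycles of $N$. Their number is
\[
p=\alpha(F)\sum_{M\in\mathcal M}\beta(M).
\]

In one such cycle, divide the coefficient of each $\sigma$ by $w(\sigma)X_\sigma$. By~\eqref{product} and the definition of $t$, the result has the form $\zeta'\wedge\mathbf 1_U\wedge\eta'$. Here $\mathbf 1_U=\sum_{v\in U}[v]$, and $\zeta'$ is supported on bases of $N|F$. This chain differs from the coboundary $\zeta'\wedge\mathbf 1_V\wedge\eta'$ only on sets with more than $r_N(F)$ elements in $F$, and those sets are not faces of $N$. It is therefore orthogonal to every $k$-cycle of $N$.

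Thus the Gram matrix of Lemma~\ref{gram}, for the weights $w(\sigma)X_\sigma$, has corank at least $p$ at a general point of $\ell=0$. Its entries are Laurent polynomials, so $\ell^p$ divides $\hat\tau_k(N;w)$. Forms belonging to different flats have different supports. Hence $\hat\tau_k(N;w)$ is divisible by
\[
\prod_{F:\ \abs{V\sm F}\ge2}\ \prod_{M\in\mathcal S/F}\ell_M^{\ \alpha(F)\beta(M)}.
\]

The remaining nonconstant factors in the theorem form the same monomial as in~\eqref{KL}. It divides the weight of every tree, so it divides $\hat\tau_k(N;w)$. Crapo's invariant is additive over the maximal cells of a matroid subdivision~\cite{Speyer}; that is, $\sum_{M\in\mathcal S/F}\beta(M)=\beta(N/F)$. By~\eqref{KL}, the two sides of the asserted formula therefore have the same degree, and so they agree up to a constant.

In the lexicographic monomial order with $X_1>\dots>X_n$, the leading term comes from the greedy tree $\Upsilon$ alone. Its coefficient in~\eqref{KL} is $1$, so its coefficient in $\hat\tau_k(N;w)$ is $\prod_{\sigma\in\Upsilon_k}w(\sigma)$. Each $\ell_M$ has leading coefficient $1$, so this is the constant.
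\end{proof}

\begin{example}
Let $N=U_{2,4}$, whose complex is the graph $K_4$. Put $w(12)=q$ and $w=1$ on the other edges. Then $\log w$ is affine on each half of the octahedron cut along the square $13,14,24,23$. The theorem gives
\[
\hat\tau_1(N;w)=X_1X_2X_3X_4\,(X_1+X_2+X_3+X_4)\,(qX_1+qX_2+X_3+X_4).
\]
\end{example}

\section{Cubical complexes}\label{sec:cubical}

We use the standard splitting of the chain complex of a mirror over induced subcomplexes, keeping track of both the lattice and the weights.

\begin{proof}[Proof of Theorem~\ref{thm:cubical}]
In the $i$th factor $[0,1]$, take the integral basis that consists of the edge $I_i$, its boundary $\delta_i=[1]-[0]$, and $p_i=[0]$. For $U\subseteq[n]$ and $\sigma\in\Delta|_U$, form the tensor product whose $i$th factor is $I_i$ for $i\in\sigma$, is $\delta_i$ for $i\in U\sm\sigma$, and is $p_i$ for $i\notin U$. These products are an integral basis for the chains of $Q(\Delta)$. They identify its chain complex with the direct sum, over all $U$, of the augmented chain complexes of $\Delta|_U$, with dimensions raised by one. In particular, the torsion factor in Lemma~\ref{gram} is the product of the torsion factors of the summands.

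Now replace each $p_i$ by
\[
p_i'=p_i+\frac{z_i}{y_i+z_i}\,\delta_i.
\]
This is a unipotent chain automorphism, so it changes no Gram determinant of the lattice of $k$-chains or of $k$-cycles. Under the form of Lemma~\ref{gram}, the vectors $I_i,\delta_i,p_i'$ are orthogonal. Their squared norms are $1/q_i$, $(y_i+z_i)/(y_iz_i)$ and $1/(y_i+z_i)$. Hence the new basis is orthogonal, and the vector indexed by $(U,\sigma)$ has squared norm $1/(c_U\prod_{i\in\sigma}u_i)$, where
\[
c_U=\prod_{i\in U}\frac{y_iz_i}{y_i+z_i}\prod_{i\notin U}(y_i+z_i).
\]

The quantity $1/X_{(k)}$ is the Gram determinant of the full lattice of $k$-chains. So all three factors in Lemma~\ref{gram} are multiplicative over the summands. Therefore $\hat\tau_k(Q(\Delta))$ is the product of the counts $\hat\tau_{k-1}(\Delta|_U)$ for the face weights $c_U\prod_{i\in\sigma}u_i$. Each maximal $(k-1)$-forest of $\Delta|_U$ has $\rho_U$ faces of dimension $k-1$, and the formula follows.

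Suppose that $\Delta$ is flag-shifted. If $\Delta|_U$ has no $(k-1)$-face, its count is $1$. Otherwise Proposition~\ref{topology} shows that Theorem~\ref{main}(b) applies to its pure $(k-1)$-skeleton. Since $y_i+z_i=u_iy_iz_i/q_i$, the last assertion follows.
\end{proof}

We have not characterized the complexes whose weighted Laplacian eigenvalues are all of the form $S_A$. Proposition~\ref{decomposition} shows that this class is closed under pullback along full flags, because the spectrum of a minor is part of the spectrum obtained by setting some weights to zero. A combinatorial description of the whole class remains open.

\end{document}
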